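\documentclass[11pt]{article}
\usepackage[total={6in,9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\pr}{Pr}

\begin{document}
\title{The probability that a random graph is class 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
Erd\H{o}s and Wilson proved in 1977 that almost all graphs have chromatic index equal to their maximum degree. In 1988, Frieze, Jackson, McDiarmid and Reed placed the proportion of exceptions among $n$-vertex graphs between $n^{-(1/2+o(1))n}$ and $n^{-(1/8+o(1))n}$. We close this gap. For every fixed $p\in(0,1)$, we determine the probability that $G(n,p)$ is class 2 up to a factor $1+o(1)$. We also show that the total chromatic number of $G(n,p)$ exceeds $\Delta+1$ with probability $e^{-\Theta(n^2)}$, which improves a bound of McDiarmid and Reed.

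\section{Introduction}

All graphs are finite and simple. For a graph $G$ with maximum degree $\Delta=\Delta(G)$, the \emph{deficiency} of a vertex $v$ is $\df(v)=\Delta-d_G(v)$. For $X\subseteq V(G)$, we write $G[X]$ for the subgraph induced on $X$ and $e(X)$ for its number of edges. Let $[1,k]=\{1,\dots,k\}$. An \emph{edge $k$-coloring} assigns colors from $[1,k]$ to the edges so that adjacent edges get different colors. A color is \emph{missing} at $v$ if no edge at $v$ has it. We fix $p\in(0,1)$ throughout, put $q=1-p$, and denote the binomial random graph by $G(n,p)$. Logarithms are natural.

By Vizing's theorem~\cite{V}, the least number of colors in an edge coloring of $G$ is $\Delta$ or $\Delta+1$, and $G$ is called \emph{class 1} or \emph{class 2} accordingly. A set $X$ is \emph{overfull} if $|X|$ is odd and $2e(X)>\Delta(|X|-1)$. A color occurs on at most $(|X|-1)/2$ edges inside such a set, so a graph with an overfull set is class 2.

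How many graphs are class 2? Erd\H{o}s and Wilson~\cite{EW} showed that their proportion tends to zero. Frieze, Jackson, McDiarmid and Reed~\cite{FJMR} showed that $G(n,p)$ is class 2 with probability $n^{-\Theta(n)}$; see also the discussion in~\cite{HKK}. For uniformly random labeled graphs their bounds are as follows.

\begin{THM}[\cite{FJMR}]
We have
$n^{-(1/2+o(1))n}\le \pr\bigl(G(n,1/2)\text{ is class 2}\bigr)\le n^{-(1/8+o(1))n}$.
\end{THM}

To our knowledge, these bounds have not been improved. We show that the exponent $1/2$ is correct for every $p$, and we find an asymptotic formula. To state it, let
\[
F_j(z)=\frac{(q+pz)^j}{1-z}\qquad (j\ge 0,\ 0<z<1).
\]
For $j\in\{0,1\}$, let $z=z_j$ be the unique solution in $(0,1)$ of $zF_j'(z)/F_j(z)=p$. With this value of $z$, define
\[
A_j=F_j(z)z^{-p},\qquad v_j=\frac{z}{(1-z)^2}+\frac{jpqz}{(q+pz)^2},
\]
\[
\Psi_j(x)=\frac{z^2}{(1-z^2)\sqrt{\pi v_j}}\,
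\exp\Bigl(\frac56-\frac{1+6v_j}{12pq}\Bigr)
\sum_{y\in\mathbb Z-x}z^{-y}\exp\Bigl(-\frac{y^2+2(q-p)y}{4pq}\Bigr).
\]
The function $\Psi_j$ is positive and continuous, and it has period $1$.

\begin{THM}\label{main}
Choose $j\in\{0,1\}$ so that $m=n-j$ is odd. Then
\[
\pr\bigl(G(n,p)\text{ is class 2}\bigr)
=(1+o(1))\,\Psi_j(pm)\,\frac{n^j}{\sqrt m}\left(\frac{A_j^2}{2\pi pq\,m}\right)^{m/2}.
\]
Moreover, conditioned on being class 2, the graph $G(n,p)$ has exactly one overfull set of size $m$ with probability $1-e^{-\Omega(n)}$.
\end{THM}

When $p=1/2$ we have $z_0=1/3$, $z_1=\sqrt5-2$ and $pm\in\mathbb Z+\frac12$. This gives the following.

\begin{COR}
Let $\tau=(1+\sqrt5)/2$. The proportion of class 2 graphs among the labeled graphs on $n$ vertices is asymptotic to
\[
\frac{c_0}{\sqrt n}\left(\frac{27}{2\pi n}\right)^{n/2}\quad\text{for odd }n,
\qquad
c_1\sqrt n\left(\frac{\tau^5}{2\pi(n-1)}\right)^{(n-1)/2}\quad\text{for even }n,
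\]
where $c_0=\Psi_0(1/2)\approx0.0718$ and $c_1=\Psi_1(1/2)\approx0.0716$.
\end{COR}

A \emph{total coloring} colors both vertices and edges so that adjacent or incident elements get different colors. It needs at least $\Delta+1$ colors, and $G$ is \emph{type 1} if $\Delta+1$ colors suffice. McDiarmid and Reed~\cite{MR} bounded the probability that a random graph is not type 1 by $n^{-\Omega(n)}$. They obtained the much smaller bound $e^{-\Omega(n^2)}$ for the event that $\Delta+2$ colors do not suffice. We show that a bound of the second kind already holds for $\Delta+1$ colors.

\begin{THM}\label{total}
The probability that $G(n,p)$ is not type 1 is $e^{-\Theta(n^2)}$.
\end{THM}

The proof of Theorem~\ref{main} reduces the problem to counting overfull sets. Chetwynd and Hilton~\cite{CH86} conjectured that overfull sets are the only obstruction to an edge $\Delta$-coloring when $\Delta>n/3$. For dense quasirandom graphs in which all degrees are close to each other, this criterion was established by Glock, K\"uhn and Osthus~\cite{GKO} for even order and by Shan~\cite{S} for odd order. We cannot assume that all degrees are close, since a vertex of unusual degree occurs with probability $e^{-O(n)}$, far above the probability that we wish to estimate. In a recent preprint, Chen, Folz and Shan~\cite{CFS} proved the criterion for all large graphs with $\Delta\ge 2\lfloor (n-1)/8\rfloor$. Their theorem gives the reduction for $p>1/4$. To treat every $p$, and also total colorings, we follow their scheme of coloring the exceptional edges first and then applying their theorem on prescribed palettes. Our contributions are the parity arguments that make this theorem applicable, and the enumeration.

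Section~2 collects tools on random graphs, edge colorings and degree sequences. Section~3 contains two deterministic coloring theorems, and Section~4 contains the proofs of Theorems~\ref{main} and~\ref{total}.

\section{Preliminaries}

A hypothesis such as $1/n\ll\gamma\ll\rho\ll p,q$ means that the constants are chosen from right to left, each small enough in terms of the earlier ones. Constants implicit in asymptotic notation may depend on these fixed parameters, but not on $n$.

\subsection{Properties of typical graphs}

Given $\rho>0$ and a graph $G$ on $n$ vertices, let
\[
U=\{v\in V(G): |d_G(v)-pn|>\rho n\},\qquad W=V(G)\setminus U.
\]
We call $G$ \emph{$(\rho,\gamma)$-typical} if the following hold.
\begin{enumerate}[(T1)]
\item $|U|\le\gamma n$.
\item For all $S,S'\subseteq V(G)$ with $|S|,|S'|\ge\gamma n$, at least $p|S||S'|/2$ of the ordered pairs in $S\times S'$ are adjacent, and at least $q|S||S'|/2$ consist of distinct nonadjacent vertices.
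\end{enumerate}

\begin{LEM}\label{random}
For fixed $\rho,\gamma>0$, the graph $G(n,p)$ fails to be $(\rho,\gamma)$-typical with probability $e^{-\Omega(n^2)}$. Also, $\pr(|U|>\log^2n)=e^{-\Omega(n\log^2n)}$.
\end{LEM}

\begin{proof}
Each count in (T2) is a sum of at most $n^2$ independent variables with values in $[0,2]$. Hoeffding's inequality and a union bound over $4^n$ pairs of sets show that (T2) fails with probability $e^{-\Omega(n^2)}$.

If $|U|\ge2t$, then the degree sum of some $t$ vertices differs from its mean by at least $\rho tn/2$. This sum has at most $tn$ independent terms in $[0,2]$. Hence $\pr(|U|\ge 2t)\le2n^te^{-\rho^2tn/8}$. Take $t=\lfloor\gamma n/2\rfloor$ and $t=\lfloor\frac12\log^2n\rfloor$.
\end{proof}

Part (2) below uses alternating paths of length five, in the manner of~\cite{Va,S}.

\begin{LEM}\label{indep}
Let $G$ be $(\rho,\gamma)$-typical, where $1/n\ll\gamma,q$.
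\begin{enumerate}[(1)]
\item Every set of at least $(2/q)^t\gamma n$ vertices contains an independent set of size $t$.
\item If $|Y|$ is even and every vertex of $Y\subseteq V(G)$ has at least $\gamma n$ non-neighbors in $Y$, then $Y$ can be partitioned into nonadjacent pairs.
\end{enumerate}
\end{LEM}

\begin{proof}
By (T2), a set $S$ with $|S|\ge\gamma n$ contains a vertex with at least $q|S|/2$ non-neighbors in $S$. Applying this repeatedly gives (1).

For (2), take a maximum matching in the complement of $G[Y]$, and suppose that it misses two vertices $u,u'$. All non-neighbors of $u$ and $u'$ in $Y$ are matched. Let $S$ and $S'$ be the sets of partners of the non-neighbors of $u$ and of $u'$, respectively. As $q|S||S'|/2>|S|$, there are distinct nonadjacent vertices $s\in S$ and $s'\in S'$ that are not matched to each other. Then $ss'$ is the middle edge of an augmenting path of length five from $u$ to $u'$, a contradiction.
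\end{proof}

\subsection{Results on edge colorings}

\begin{LEM}\label{hall}
Let a bipartite graph have parts $P,Q$ with $|Q|\ge\max\{|P|,2h\}$. If every vertex has at most $h$ non-neighbors in the other part, then some matching covers $P$.
\end{LEM}

\begin{proof}
A subset of $P$ with more than $h$ vertices has neighborhood $Q$. Any other nonempty subset has at least $|Q|-h\ge h$ neighbors. So Hall's condition holds.
\end{proof}

\begin{THM}[Kahn~\cite{K}]\label{kahn}
For every $\eta>0$ and all sufficiently large $D$, a graph of maximum degree at most $D$ can be properly edge colored from any lists of size at least $(1+\eta)D$.
\end{THM}

We need the nonbipartite case of the prescribed-palette theorem, for walks of length three.

\begin{THM}[Chen, Folz and Shan {\cite[Theorem 2.3]{CFS}}]\label{palette}
For every $\kappa>0$ there are $\eta>0$ and $m_0$ with the following property. Let $k$ be a positive integer, let $H$ be a graph on $m\ge m_0$ vertices, and let $\mathcal P(v)\subseteq[1,k]$ for each $v\in V(H)$. Suppose that
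\begin{enumerate}[(i)]
\item any two vertices, not necessarily distinct, are joined by at least $\kappa m^2$ walks of length three;
\item $|\mathcal P(v)|=d_H(v)\ge k-\eta m$ for every $v$;
\item each color belongs to an even number of the sets $\mathcal P(v)$, and is absent from at most $\eta m$ of them.
\end{enumerate}
Then $H$ has an edge $k$-coloring in which the set of colors at each vertex $v$ is $\mathcal P(v)$.
\end{THM}

For a typical graph $G$, let $J$ be the spanning subgraph formed by the edges with an end in $U$. An edge between $U$ and $W$ is a \emph{spoke}. In an edge coloring of $J$, each color is on at most $|U|$ spokes, and each vertex of $W$ sees at most $|U|$ colors.

\begin{LEM}\label{reduce}
Let $1/n\ll\gamma\ll\rho\ll p,q$, and let $G$ be $(\rho,\gamma)$-typical.
\begin{enumerate}[(1)]
\item $J$ has an edge $\Delta$-coloring. It also has an edge $(\Delta+1)$-coloring together with an assignment of distinct colors to the vertices of $U$, in which the color of each $u\in U$ is missing at $u$.
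\item If $\Delta\ge(p+2\rho)n$, then $G$ is class 1 and type 1.
\item Suppose that $\Delta<(p+2\rho)n$ and $k\in\{\Delta,\Delta+1\}$. For each $w\in W$, let $L(w)\subseteq[1,k]$ have size $k-d_{G[W]}(w)$. Suppose that the number of these sets containing any given color is at most $2\sqrt\rho\,n$ and has the parity of $|W|$. Then $G[W]$ has an edge $k$-coloring in which the colors missing at each $w$ are those of $L(w)$.
\end{enumerate}
\end{LEM}

\begin{proof}
Since $W\neq\emptyset$, we have $\Delta\ge(p-\rho)n$.

(1) Color the edges of $G[U]$ greedily. For the second assertion, also give the vertices of $U$ distinct new colors. Now consider each $u\in U$ in turn. The number of colors not yet used on $u$ or on its edges is at least the number of spokes at $u$, and at least $\Delta-|U|\ge2|U|$. Lemma~\ref{hall} with $h=|U|$ matches these spokes to colors that keep the coloring proper.

(2) Start with either coloring from (1). For a total coloring, next color the vertices of $W$ greedily; each must avoid at most $(p+\rho)n+|U|<\Delta$ colors. In both cases, each edge of $G[W]$ has at least $\Delta-2|U|-2\ge(p+3\rho/2)n$ available colors. As $G[W]$ has maximum degree at most $(p+\rho)n$, Theorem~\ref{kahn} completes the coloring.

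(3) Every vertex of $G[W]$ has degree at least $(p-\rho-\gamma)n\ge pn/2$. Thus
\begin{equation}\label{small}
k-d_{G[W]}(w)\le4\rho n\qquad(w\in W).
\end{equation}
Applying (T2) to two neighborhoods in $G[W]$ gives at least $p^3n^2/8$ walks of length three between any two vertices of $W$. Now use Theorem~\ref{palette} with $\kappa=p^3/8$ and $\mathcal P(w)=[1,k]\setminus L(w)$.
\end{proof}

\subsection{Results on degree sequences}

For $\mathbf d\in\mathbb Z^m$, let $g(\mathbf d)$ be the number of graphs on $[1,m]$ with degree sequence $\mathbf d$. Let $P_m(\mathbf d)$ be the probability that $G(m,p)$ has this degree sequence. Put
\[
M=m-1,\qquad N=\binom m2,\qquad \lambda=\frac1{2N}\sum_i d_i,\qquad K_m=(2\pi pq\,m)^{-m/2}.
\]
We use a special case of a theorem of McKay and Wormald.

\begin{THM}[\cite{MW}]\label{mw}
Suppose that $\sum_i d_i$ is even, that $\lambda$ lies in a fixed compact subinterval of $(0,1)$, and that $|d_i-\lambda M|\le m^{1/4}$ for all $i$. Then, uniformly as $m\to\infty$,
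\[
g(\mathbf d)=(1+o(1))\sqrt2\,e^{1/4}\bigl(\lambda^\lambda(1-\lambda)^{1-\lambda}\bigr)^N\prod_{i=1}^m\binom M{d_i}.
\]
\end{THM}

\begin{LEM}\label{degrees}
Write $d_i=pM+x_i$, $\bar x=\frac1m\sum_i x_i$ and $\sigma^2=\frac1m\sum_i(x_i-\bar x)^2$.
\begin{enumerate}[(1)]
\item If $\sum_id_i$ is even and $|x_i|\le m^{1/10}$ for all $i$, then
\[
P_m(\mathbf d)=(1+o(1))\sqrt2\,K_m\exp\Bigl(\frac56-\frac{1+6\sigma^2}{12pq}-\frac{\bar x^2+2(q-p)\bar x}{4pq}\Bigr).
\]
This holds uniformly in $\mathbf d$, and in $p$ on compact subintervals of $(0,1)$.
\item Uniformly over all $\mathbf d\in\mathbb Z^m$, we have $P_m(\mathbf d)=O(K_me^{-\bar x^2/2})$.
\end{enumerate}
\end{LEM}

\begin{proof}
Let $I=\lambda\log(\lambda/p)+(1-\lambda)\log((1-\lambda)/q)$, and note that $\lambda=p+\bar x/M$.

(1) Put $B(d)=\binom Mdp^dq^{M-d}$. Since $P_m(\mathbf d)=g(\mathbf d)p^{\lambda N}q^{(1-\lambda)N}$, Theorem~\ref{mw} gives
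\[
P_m(\mathbf d)=(1+o(1))\sqrt2\,e^{1/4+NI}\prod_iB(d_i).
\]
Taylor expansion gives $NI=\bar x^2/(4pq)+o(1)$. By Stirling's formula, for $|x|\le m^{1/10}$,
\[
\log B(pM+x)=-\frac{\log(2\pi pqM)}2-\frac{x^2+(q-p)x}{2pqM}+\frac{1-1/(pq)}{12M}+O\Bigl(\frac{1+|x|^3}{M^2}\Bigr).
\]
Sum this over the $x_i$, and use $(2\pi pqM)^{-m/2}=K_me^{1/2+o(1)}$.

(2) We first recall the standard fact that balancing two degrees does not decrease $g$. Suppose that $d_1\ge d_2+2$. Fix the status of the pair $\{1,2\}$ and of all pairs avoiding $1$ and $2$. For each other vertex, fix its number of neighbors in $\{1,2\}$. If $s$ vertices have exactly one such neighbor, then a realization of $\mathbf d$ joins $a$ of them to vertex $1$, where $a-(s-a)=d_1-d_2$. Since $\binom sa\le\binom s{a-1}$, replacing $(d_1,d_2)$ by $(d_1-1,d_2+1)$ does not decrease $g$. So we may assume that $g(\mathbf d)>0$ and that the degrees differ by at most one.

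The probability $P_m(\mathbf d)$ is $e^{-NI}$ times the corresponding probability in $G(m,\lambda)$. Also $NI\ge2N(\lambda-p)^2\ge\bar x^2$. If $p/2\le\lambda\le(1+p)/2$, then (1), with $\lambda$ in place of $p$, gives
\[
P_m(\mathbf d)=O\bigl((2\pi\lambda(1-\lambda)m)^{-m/2}e^{-\bar x^2}\bigr)=O\bigl(K_me^{-\bar x^2+O(|\bar x|)}\bigr),
\]
which suffices. Otherwise $|\bar x|=\Omega(m)$, and $P_m(\mathbf d)\le e^{-\bar x^2}\le K_me^{-\bar x^2/2}$ for large $m$.
\end{proof}

\section{Coloring typical graphs}

In both proofs of this section we may assume that $\Delta<(p+2\rho)n$, by Lemma~\ref{reduce}(2). We will build the sets $L(w)$ for Lemma~\ref{reduce}(3) gradually, and by \eqref{small} each has size at most $4\rho n$ at all times. Call a color \emph{light} if it currently lies in fewer than $\sqrt\rho\,n$ of these sets. All but at most $4\sqrt\rho\,n$ colors are light. In particular,
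\begin{equation}\label{light}
\text{for any three vertices of $W$, at least two light colors lie in none of their sets.}
\end{equation}

\begin{THM}\label{edge}
Let $1/n\ll\gamma\ll\rho\ll\varepsilon,p,q$ and $r=\lfloor\log^2n\rfloor$. Let $G$ be a $(\rho,\gamma)$-typical graph with $|U|\le r$. Suppose that every set of at least $n-2r$ vertices has total deficiency at least $\varepsilon n$. Then $G$ is class 1 or has an overfull set.
\end{THM}

\begin{proof}
Let $f=\sum_{w\in W}\df(w)$, so that $f\ge\varepsilon n$. The argument has three steps.
\begin{enumerate}[Step 1]
\item Color $J$ so that the number $b$ of colors with the wrong parity on the spokes is as small as possible.
\item If $b\le f$, use the deficiency of $W$ to correct all parities, and color $G$.
\item If $b>f$, use the minimality of $b$ to find an overfull set.
\end{enumerate}

\begin{center}Step 1\end{center}

In an edge $\Delta$-coloring of $J$, let $n_c$ be the number of spokes of color $c$. Call $c$ \emph{good} if $n_c\equiv|W|\pmod2$, and \emph{bad} otherwise. Such colorings exist by Lemma~\ref{reduce}(1). Choose one with the least number $b$ of bad colors. Modulo $2$, we have $\sum_cn_c\equiv\Delta|W|+b$ and
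\[
f+\sum_cn_c=\sum_{w\in W}\bigl(\Delta-d_{G[W]}(w)\bigr)\equiv\Delta|W|.
\]
Hence $f-b$ is even.

\begin{center}Step 2\end{center}

Suppose that $b\le f$. Give each $w\in W$ exactly $\df(w)$ empty \emph{slots}. We fill the slots with colors, always keeping the colors on the spokes and slots of each vertex distinct. Let $L(w)$ be the set of colors on the spokes and slots of $w$.

We first put each bad color in one slot. A slot can accept all but at most $r$ colors, so any set of more than $r$ bad colors has all $f\ge b$ slots in its neighborhood. A single color is on spokes at no more than $r$ vertices of $W$. By hypothesis, the other vertices of $W$ have at least $\varepsilon n\ge r$ slots. Hall's theorem therefore gives the assignment. Now the number of sets $L(w)$ containing each color has the parity of $|W|$, and an even number of slots are empty.

We fill the remaining slots two at a time, using \eqref{light} and preserving all parities. If two different vertices have empty slots, we put the same light color in one slot of each. Otherwise all empty slots belong to one vertex $w$, and at least $\varepsilon n$ slots at other vertices are filled. There are two possibilities.
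\begin{enumerate}[(a)]
\item A slot at some $w'\ne w$ has a color $c\notin L(w)$. Choose a light color $c'\notin L(w)\cup L(w')$. Replace $c$ by $c'$ at $w'$, and put $c$ and $c'$ in two slots of $w$.
\item All these slots have colors from $L(w)$. As $\varepsilon n>4\rho n$, two of them have the same color, say at $w'$ and $w''$. Choose distinct light colors $c',c''$ outside $L(w)\cup L(w')\cup L(w'')$. Recolor the two slots with $c'$ and $c''$, respectively, and put $c'$ and $c''$ in two slots of $w$.
\end{enumerate}
At the end, $|L(w)|=\Delta-d_{G[W]}(w)$ for all $w$, and each color lies in at most $\sqrt\rho\,n+2$ sets. Lemma~\ref{reduce}(3) extends the coloring of $J$ to $G$. Thus $G$ is class 1.

\begin{center}Step 3\end{center}

Suppose that $b>f$, so that $b>\varepsilon n$. A spoke is \emph{bad} if its color is bad.

We claim that no $u\in U$ both has a bad spoke and misses a bad color. Suppose that $u$ does. It has fewer than $r$ edges inside $U$, so it has more than $r$ bad spokes or misses more than $r$ bad colors. Recall that a color is on at most $r$ spokes, and that a vertex of $W$ sees at most $r$ colors. In either case, therefore, some bad spoke at $u$ can be recolored with a bad color missing at both of its ends. This makes two bad colors good, contrary to the choice of $b$.

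Let $U_1$ be the set of vertices of $U$ that miss no bad color, let $U_0=U\setminus U_1$, and let $X=W\cup U_1$. We show that $X$ is overfull. Let $\mathcal B$ be the set of bad colors that occur on no edge of $G[U]$. Then $|\mathcal B|\ge b-r^2>r+1$. By the claim, each color of $\mathcal B$ is on a spoke at every vertex of $U_1$ and is missing at every vertex of $U_0$. Such a color is bad, so $|U_1|\not\equiv|W|\pmod2$. Thus $|X|$ is odd.

A \emph{defect} of a color $c$ is a vertex of $U_1$ missing $c$, or an edge of color $c$ between $U_0$ and $X$. Modulo $2$, the number $n_c$ equals $|U_1|$ plus the number of defects of $c$. So a color is bad exactly when it has an even number of defects.

The colors in $\mathcal B$ have no defects. Any defect of another color $c$ can be removed with the help of a color $\alpha\in\mathcal B$, as follows.
\begin{enumerate}[(i)]
\item If $u\in U_1$ misses $c$, choose a spoke $uw$ with a color $\alpha\in\mathcal B$ such that $c$ is missing at $w$. Recolor $uw$ with $c$.
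\item If a spoke $uw$ with $u\in U_0$ has color $c$, recolor it with a color $\alpha\in\mathcal B$ missing at $w$.
\item If an edge $uu'$ with $u\in U_1$ and $u'\in U_0$ has color $c$, choose $uw$ as in (i). Exchange the colors of $uw$ and $uu'$.
\end{enumerate}
These choices exist whenever $|\mathcal B|>r$. Each operation keeps the coloring proper and changes exactly one spoke between the colors $c$ and $\alpha$. Hence it makes $\alpha$ good and reverses the status of $c$. It does not affect the other defects of $c$, nor any other color class.

If a bad color had a defect, one operation would decrease $b$. If a good color had two defects, two operations with different colors of $\mathcal B$ would decrease $b$. So bad colors have no defects and good colors have exactly one. Counting all defects gives
\[
\Delta|X|-2e(X)=f+(\Delta-b)<\Delta.
\]
Therefore $X$ is overfull.
\end{proof}

In a total coloring, the colors on the vertices can correct the parities even when there is no deficiency. This is the idea behind the conformable colorings of Chetwynd and Hilton~\cite{CH88}.

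\begin{THM}\label{typeone}
Let $1/n\ll\gamma\ll\rho\ll p,q$. Every $(\rho,\gamma)$-typical graph on $n$ vertices is type 1.
\end{THM}

\begin{proof}
Choose $\beta$ with $\rho\ll\beta\ll p,q$. Let $t$ be the least even integer with $t\ge20/p$, and let $k=\Delta+1$. Color $U$ and $E(J)$ as in Lemma~\ref{reduce}(1), and call the colors on the vertices of $U$ \emph{reserved}. For each $w\in W$ in turn, let $L(w)$ consist of the colors on its spokes and $\df(w)$ further light colors. Then $|L(w)|=k-1-d_{G[W]}(w)$, and each color lies in at most $\sqrt\rho\,n+\gamma n+1$ sets.

Call a color $c$ \emph{odd} or \emph{even} according to the parity of $|W|+|\{w:c\in L(w)\}|$. The number of odd colors is congruent modulo $2$ to $k|W|+\sum_w|L(w)|$, and hence to $|W|$.

Say that $c$ is \emph{allowed} at $w$ if $c\notin L(w)$ and no neighbor of $w$ in $U$ has color $c$. An unreserved color is allowed at all but $2\sqrt\rho\,n$ vertices of $W$. A reserved color is allowed at no fewer than $|W|-\Delta-2\sqrt\rho\,n\ge qn/2$ vertices. At each $w$, all but $4\rho n$ unreserved colors are allowed.

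It suffices to color the vertices of $G[W]$ properly with allowed colors, using each color at most $t+1$ times, each odd color an odd number of times, and each even color an even number of times. Indeed, we then add the color of $w$ to $L(w)$ and apply Lemma~\ref{reduce}(3). Below, $Y$ denotes the current set of uncolored vertices of $W$. Note that $pn/2\le k<|W|$.

\medskip\noindent\emph{Case 1: at least $k/2$ colors are odd.}
Greedily give each odd reserved color to one vertex at which it is allowed. Let $\mathcal C$ denote the current set of odd colors not yet used on $W$. Then $|Y|-|\mathcal C|$ is even and positive. While it is positive, take $c\in\mathcal C$ and give it to an independent set of $\min\{t,|Y|-|\mathcal C|\}+1$ vertices of $Y$ at which it is allowed. There are at most $n/t+1$ such steps. So $|Y|\ge|\mathcal C|\ge pn/8$ throughout, and Lemma~\ref{indep}(1) provides the independent sets. When $|Y|=|\mathcal C|$, Lemma~\ref{hall} with $h=2\sqrt\rho\,n$ matches $Y$ to allowed colors of $\mathcal C$.

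\medskip\noindent\emph{Case 2: at least $k/2$ colors are even.}
Every vertex of $W$ has at least $(q-2\rho)n$ non-neighbors in $W$. By Hoeffding's inequality for a random subset, there is $R\subseteq W$ of size $\lceil\beta n\rceil$ in which every vertex of $W$ has at least $q\beta n/2$ non-neighbors. Greedily give each odd color to one vertex of $W\setminus R$ at which it is allowed, beginning with the reserved colors. This is possible because $qn/2-|R|>\gamma n$ and $|W|-|R|-2\sqrt\rho\,n>k$. Now $|Y|$ is even.

While $|Y\setminus R|\ge\beta n$, take an unused, unreserved even color. By Lemma~\ref{indep}(1), we can give it to an independent set of $t$ vertices of $Y\setminus R$ at which it is allowed. This uses at most $pn/20$ colors and ends with $R\subseteq Y$ and $|Y|\le2\beta n+1$. By Lemma~\ref{indep}(2), the set $Y$ splits into nonadjacent pairs. Give each pair its own unused, unreserved even color that is allowed at both vertices. Each pair has at least $pn/4-\gamma n-pn/20-\beta n-1-8\rho n>0$ choices.
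\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{total}}

\begin{proof}[Proof of Theorem~\ref{total}]
The upper bound follows from Lemma~\ref{random} and Theorem~\ref{typeone}. For the lower bound, a graph with exactly one edge is not type 1, and any given graph has probability $e^{-O(n^2)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G=G(n,p)$, and write $z,A,v$ for $z_j,A_j,v_j$. Since $q+pz\ge z^p$, we have $A\ge1/(1-z)>1$. The claimed main term is
\[
\Pi=\Psi_j(pm)\,n^jm^{-1/2}K_mA^m.
\]
We estimate the probability of an overfull set of size $m$, and then show that all other ways of being class 2 have probability $e^{-\Omega(n)}\Pi$.

\begin{center}Step 1: an exact expression\end{center}

Fix a set $X$ of odd size $m'=n-j'$. Let $E(X,k)$ be the event that every vertex of $X$ has degree at most $k$ in $G$ and that $2e(X)>k(m'-1)$. If $X$ is overfull, then $E(X,\Delta(G))$ holds. The event $E(X,k)$ forces $k<m'$.

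Put $a_u=k-d_{G[X]}(u)$ for $u\in X$, and $|\mathbf a|=\sum_ua_u$. Then $E(X,k)$ says that $|\mathbf a|<k$ and that each $u\in X$ has at most $a_u$ neighbors outside $X$. Let $f_{j'}(a)$ be the probability that a $\mathrm{Bin}(j',p)$ variable is at most $a$, so that $\sum_{a\ge0}f_{j'}(a)z^a=F_{j'}(z)$. By independence,
\begin{equation}\label{exact}
\pr(E(X,k))=\sum_{\mathbf a\ge0,\ |\mathbf a|<k}P_{m'}(k\mathbf1-\mathbf a)\prod_{u\in X}f_{j'}(a_u).
\end{equation}
Write $y=k-pm'$. For the sequence $k\mathbf 1-\mathbf a$, the parameter $\bar x$ in Lemma~\ref{degrees} is $y+p-|\mathbf a|/m'$. As $0\le|\mathbf a|<m'$, it differs from $y$ by at most $1$. Lemma~\ref{degrees}(2) thus gives
\begin{equation}\label{dom}
P_{m'}(k\mathbf1-\mathbf a)=O\bigl(K_{m'}e^{-y^2/4}\bigr).
\end{equation}
The products in \eqref{exact} sum to at most $F_{j'}(z)^{m'}z^{-k}$, and $\sum_yz^{-y}e^{-y^2/4}=O(1)$. Hence, uniformly in $X$,
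\begin{equation}\label{upper}
\pr(X\text{ is overfull})=O\bigl(K_{m'}F_{j'}(z)^{m'}z^{-pm'}\bigr).
\end{equation}

\begin{center}Step 2: overfull sets of size $m$\end{center}

Let $|X|=m$, and suppose that $E(X,k)$ holds. Since $|\mathbf a|<m$, some $a_u$ is zero. A vertex outside $X$, if there is one, has degree at most $|\mathbf a|<k$. So $\Delta(G)=k$ and $X$ is overfull. Consequently,
\[
\pr(X\text{ is overfull})=\sum_{k<m}\pr(E(X,k)).
\]

Let $\xi_1,\dots,\xi_m$ be independent variables with $\pr(\xi_i=a)=f_j(a)z^a/F_j(z)$ for $a\ge0$. They have mean $p$, variance $v$ and exponential tails, and they take both values $0$ and $1$. Put $S=\sum_i\xi_i$. As $m$ is odd, the sequence $k\mathbf1-\mathbf a$ has even sum exactly when $\ell=k-|\mathbf a|$ is even. Thus \eqref{exact} becomes
\begin{equation}\label{tilt}
\pr(E(X,k))=A^mz^{-y}\sum_{\ell=2,4,\dots}z^\ell\;
\mathbb E\bigl[P_m(k\mathbf1-\boldsymbol\xi)\,\mathbf1_{\{S=k-\ell\}}\bigr].
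\end{equation}
The local limit theorem~\cite[Chapter VII]{P} gives $\max_s\pr(S=s)=O(m^{-1/2})$. Together with \eqref{dom}, this bounds the expectation in \eqref{tilt} by $O(K_mm^{-1/2}e^{-y^2/4})$.

Now let $y$ and $\ell$ be bounded. Then $\pr(S=k-\ell)=(1+o(1))(2\pi vm)^{-1/2}$. By the tail bound and Chebyshev's inequality, with probability $1-O(m^{-3/4})$ we have
\[
\max_i\xi_i\le\log^2m,\qquad \Bigl|\frac1m\sum_i\xi_i^2-(v+p^2)\Bigr|\le m^{-1/8}.
\]
By \eqref{dom}, the exceptional outcomes contribute $o(K_mm^{-1/2})$ to the expectation. For the other outcomes with $S=k-\ell$, Lemma~\ref{degrees}(1) applies with $\bar x=y+o(1)$ and $\sigma^2=v+o(1)$. So the expectation equals
\[
(1+o(1))\frac{K_m}{\sqrt{\pi vm}}\exp\Bigl(\frac56-\frac{1+6v}{12pq}-\frac{y^2+2(q-p)y}{4pq}\Bigr).
\]
The bound $z^{\ell-y}e^{-y^2/4}$ is summable over $\ell$ and $y$, uniformly in $m$. We may therefore sum these estimates. Since $z^2+z^4+\dots=z^2/(1-z^2)$, we obtain
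\[
\pr(X\text{ is overfull})=(1+o(1))\Psi_j(pm)m^{-1/2}K_mA^m.
\]

There are $n^j$ choices of $X$, and at most one of them is overfull. This is clear for $j=0$. For $j=1$, the set $V(G)\setminus\{u\}$ is overfull exactly when $\df(u)$ is more than half of the total deficiency of $G$, which holds for at most one $u$. Hence $G$ has an overfull set of size $m$ with probability $(1+o(1))\Pi$.

\begin{center}Step 3: smaller overfull sets\end{center}

Consider sets of size $m'=m-i\ge pn/2$, where $i\ge2$. There are at most $n^{j+i}$ of them. We have $F_{j+i}(z)=F_j(z)(q+pz)^i$, $A^{m'}\le A^m$ and $K_{m'}\le(2\pi e\,pq\,m)^{i/2}K_m$. By \eqref{upper}, the probability that some such set is overfull is at most
\[
O(\sqrt n)\,\Pi\sum_{i\ge2}\Bigl(O(n^{3/2})\,(q+pz)^{pn/2}\Bigr)^i=e^{-\Omega(n)}\Pi,
\]
because $q+pz<1$.

\begin{center}Step 4: the remaining graphs\end{center}

Choose $\varepsilon>0$ so that
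\[
h:=(1+\varepsilon)\log(1+\varepsilon)-\varepsilon\log\varepsilon<\log A,
\]
and then choose $\rho,\gamma$ and $r$ as in Theorem~\ref{edge}. By Lemma~\ref{random}, the graph $G$ is typical with $|U|\le r$, except with probability $e^{-\Omega(n\log^2n)}=e^{-\Omega(n)}\Pi$.

Next we bound the probability that some set $Y$ of at least $n-2r$ vertices has total deficiency less than $\varepsilon n$. There are $e^{o(n)}$ choices for $Y$ and for the value of $\Delta(G)$. There are at most $\binom{n+\lfloor\varepsilon n\rfloor}{n}\le e^{hn}$ choices for the deficiencies on $Y$. Given these choices and all edges not inside $Y$, the degree sequence of $G[Y]$ is determined. By Lemma~\ref{degrees}(2), it occurs with probability $O(K_{|Y|})\le e^{o(n)}K_m$. The total probability is at most $K_me^{hn+o(n)}=e^{-\Omega(n)}\Pi$.

Outside these events, Theorem~\ref{edge} shows that $G$ has an overfull set whenever it is class 2. That set has more than $\Delta(G)\ge pn/2$ vertices. By Step 3, the probability that $G$ is class 2 but has no overfull set of size $m$ is therefore $e^{-\Omega(n)}\Pi$. Together with Step 2, this proves both assertions.
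\end{proof}

\end{document}
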